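\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\class}{\ell^{\frac{d+1}{2}}L^{\frac{d}{2}}}

\begin{document}

\title[A variational proof of the weak coupling limit]{A variational
proof of the weak coupling limit for Schr\"odinger-type operators with
degenerate kinetic energy}
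\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Cuenin and Merz \cite{CM} on
  the weakly coupled eigenvalues of $|\Delta+1|-\lambda V$, for their
  full class of potentials. Integrating the Fourier transform of a
  state along rays produces a function on the unit sphere with almost
  the same potential energy. Existence and asymptotics of the
  eigenvalues then follow from the min-max principle, whether or not
  $V$ changes sign.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the negative eigenvalues of the Schr\"odinger-type operator
\begin{align}
  \label{eq:H}
  H_\lambda=T-\lambda V\quad\text{in}\ L^2(\R^d)\,,\qquad T=|\Delta+1|\,,
\end{align}
with a real-valued potential $V$ and a small coupling constant
$\lambda>0$. This operator comes from the BCS theory of
superconductivity \cite{FHNS}. The symbol of $T$ vanishes on the unit
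sphere $S$, and it has been known since the work of Laptev, Safronov,
and Weidl \cite{LSW} that shallow bound states are governed by a
compact operator $\cv_S$ on $L^2(S)$ (see Subsection \ref{ss:VS}).
Building on \cite{FHNS}, Hainzl and Seiringer \cite{HS} determined the
limit $\lambda\to0$ for $V\in L^1\cap L^{\frac d2}$. Cuenin and Merz
extended this to the much larger space $\class$ (see
\eqref{eq:class}). Our aim is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]
  \label{thm:main}
  Let $d\geq3$ and let $V\in\class$ be real-valued. Denote by
  $a_S^1\geq a_S^2\geq\dots$ the positive eigenvalues of $\cv_S$,
  repeated according to multiplicity. For each such $a_S^j$ and each
  $\lambda>0$, the operator $H_\lambda$ has at least $j$ negative
  eigenvalues, and the $j$-th lowest one, $-e_j(\lambda)$, satisfies
  \begin{align}
    \label{eq:limit}
    e_j(\lambda)=\exp\left(-\frac{1}{\lambda a_S^j}(1+o(1))\right)
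    \quad\text{as}\ \lambda\to0\,.
  \end{align}
\end{theorem}

The proof in \cite{CM} splits the Birman--Schwinger operator
$\sqrt{|V|}(T+e)^{-1}\sqrt V$ into three parts. These are estimated by
means of a weighted inequality for Bessel potentials adapted from
Ionescu and Schlag \cite{IS}, a smoothing of the potential, the
Schatten space version of the Tomas--Stein theorem due to Frank and
Sabin \cite{FS}, and the Lipschitz continuity of traces on spheres. The
eigenvalues are then obtained from the perturbation theory of
\cite{FHNS,HS}. That step takes some work, since the Birman--Schwinger
operator is not self-adjoint when $V$ changes sign. In \cite{HS} one
absorbs the regular part by a Neumann series, passes to an isospectral
self-adjoint operator on $S$, and solves an implicit equation for $e$.

We use none of this machinery and compare the quadratic forms of
$H_\lambda$ and $\cv_S$ directly. The link between them is the
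\emph{radial average} $A\psi\in L^2(S)$, obtained by integrating
$\widehat\psi$ along rays through $S$. A Poincar\'e-type inequality
says that $\psi$ is locally close to the Fourier extension of $A\psi$
if its kinetic energy is small. The Cauchy--Schwarz inequality gives the
exact kinetic cost of a prescribed value of $A\psi$, which accounts for
the exponent in \eqref{eq:limit}. The hypothesis on $V$ enters only
through the elementary Lemma \ref{lem:potential}.

Apart from textbook facts (the Sobolev and Rellich theorems, form
compact perturbations, and the min-max principle), the only result we
quote is the classical Tomas--Stein inequality. It cannot be avoided,
because it is already implied by the boundedness of $\cv_S$ for the
potentials in the theorem, see Subsection \ref{ss:VS}.

Several ingredients come from earlier work. The idea of combining the
Tomas--Stein inequality with an approximation of $V$ is that of
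\cite{CM}, and estimating the potential cube by cube is as in
\cite{IS,CM}. The separation of high and low energies and a counterpart
of the bound \eqref{eq:phase} are in \cite{FHNS}. Trial functions
concentrating at the zero set of $T$ were used to prove the existence
of bound states by Pankrashkin \cite{P}, who lifted eigenfunctions of
$\cv_S$ as we do, and by Hoang, Hundertmark, Richter, and Vugalter
\cite{HHRV}. Variational proofs of weak coupling asymptotics for ground
states of other operators were given by Frank, Morozov, and Vugalter
\cite{FMV} and by Ekholm, Frank, and Kova\v{r}\'{\i}k \cite{EFK}. What
we add is the two-sided comparison \eqref{eq:key}. It holds for all
states, and thus gives matching bounds for the excited eigenvalues as
well.

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $d$,
and indicate further dependencies by subscripts. The ball of radius $R$
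about the origin is $B_R$, and $\rd\omega$ is the surface measure on
$S$. Norms without a subscript are those of $L^2(S)$. The Fourier
transform is
$\widehat\psi(\xi)=(2\pi)^{-d/2}\int\me{-\I x\cdot\xi}\psi(x)\,\rd x$,
so that $T$ has the symbol $T(|\xi|)$, where
$T(r)=|r^2-1|$.\footnote{In \cite{CM} the same symbol is used with a
  factor $2\pi$ in the exponent of the Fourier transform. The
  substitution $y=2\pi x$ turns that convention into ours. It changes
  neither $\cv_S$ nor the class of potentials.}

\section{Preliminaries}

\subsection{Potential class}

Tile $\R^d$ by the unit cubes $Q_s$ centered at $s\in\Z^d$, and put
$p=2(d+1)/(d-1)$. The spaces $\class$ and $X\subset H^1_\loc(\R^d)$ are
defined by the finiteness of the norms
\begin{align}
  \label{eq:class}
  \|V\|_{\class}
  =\Big[\sum_s\|V\|_{L^{\frac d2}(Q_s)}^{\frac{d+1}{2}}\Big]^{\frac{2}{d+1}}\,,
  \qquad
  \|f\|_X=\Big[\sum_s\|f\|_{H^1(Q_s)}^p\Big]^{\frac1p}\,.
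\end{align}
Since $p>2$, we have $\ell^2\subset\ell^p$ and
$L^p(Q_s)\subset L^2(Q_s)$. Therefore
\begin{align}
  \label{eq:embed}
  \|f\|_X\leq\|f\|_{H^1(\R^d)}\qquad\text{and}\qquad
  \|f\|_X\lesssim\|f\|_{W^{1,p}(\R^d)}\,.
\end{align}

\begin{lemma}
  \label{lem:potential}
  Let $V\in\class$. For every $\epsilon>0$ there is an $R>0$ such that
  \begin{align}
    \label{eq:potential}
    \int_{\R^d}|V||f|^2\leq\epsilon\|f\|_X^2+R\int_{B_R}|f|^2\,,
    \qquad f\in X\,.
  \end{align}
  In particular, multiplication by $|V|^{1/2}$ is compact from $X$ to
  $L^2(\R^d)$.
\end{lemma}

\begin{proof}
  On each cube we use H\"older's inequality and the Sobolev embedding
  $H^1(Q_s)\subset L^{2d/(d-2)}(Q_s)$. As $2/(d+1)+2/p=1$, H\"older's
  inequality for the sum then gives
  \begin{align}
    \label{eq:holder}
    \int_{\R^d}|V||f|^2
    \lesssim\sum_s\|V\|_{L^{\frac d2}(Q_s)}\|f\|_{H^1(Q_s)}^2
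    \leq\|V\|_{\class}\|f\|_X^2\,.
  \end{align}
  Let $V_R=\max\{|V|-R\one_{B_R},0\}$, so that
  $|V|\leq V_R+R\one_{B_R}$. By dominated convergence, $V_R\to0$ in
  $\class$ as $R\to\infty$. Thus \eqref{eq:potential} follows from
  \eqref{eq:holder} applied to $V_R$.

  By Rellich's theorem, a bounded sequence in $X$ has a subsequence
  $(f_n)$ that converges in $L^2_\loc$. By \eqref{eq:potential},
  $(|V|^{1/2}f_n)$ is then a Cauchy sequence in $L^2(\R^d)$.
\end{proof}

\subsection{Definition and compactness of $\cv_S$}
\label{ss:VS}

The Fourier extension of $u\in L^2(S)$ is
\begin{align*}
  (\F_S^*u)(x)=(2\pi)^{-d/2}\int_S\me{\I x\cdot\omega}u(\omega)\,\rd\omega\,.
\end{align*}
The Tomas--Stein inequality (\cite{Tomas}, \cite[Theorem 3]{Stein})
states that $\|\F_S^*u\|_{L^p(\R^d)}\lesssim\|u\|$ for $d\geq2$ and
$p=2(d+1)/(d-1)$. Since $\partial_k\F_S^*u=\F_S^*(\I\omega_ku)$, it
yields
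\begin{align}
  \label{eq:TS}
  \|\F_S^*u\|_X\lesssim\|\F_S^*u\|_{W^{1,p}}\lesssim\|u\|\,.
\end{align}
By Lemma \ref{lem:potential}, the operator
$|V|^{1/2}\F_S^*:L^2(S)\to L^2(\R^d)$ is therefore compact, and
\begin{align}
  \label{eq:VS}
  \langle u,\cv_Su\rangle=\int_{\R^d}V|\F_S^*u|^2
\end{align}
defines a compact self-adjoint operator $\cv_S=\F_SV\F_S^*$ on
$L^2(S)$. It depends norm-continuously on $V\in\class$ by
\eqref{eq:holder}, so it coincides with the operator in \cite{CM}.

Conversely, if \eqref{eq:VS} is finite for all $u$ and all
$0\leq V\in L^{\frac{d+1}{2}}\subset\class$, then $\F_S^*$ maps
$L^2(S)$ into $L^p$ by duality. The closed graph theorem then gives
back the Tomas--Stein inequality.

\subsection{Variational principle}

The form domain of $T$ is $H^1=H^1(\R^d)$. By \eqref{eq:embed} and
Lemma \ref{lem:potential}, $V$ is form compact relative to $T$. Hence
the form sum $H_\lambda$ is self-adjoint and bounded below, with form
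domain $H^1$ and essential spectrum $[0,\infty)$
\cite[Sections 7.5 and 7.8]{Simon}. We list its negative eigenvalues
with multiplicity as $-e_1(\lambda)\leq-e_2(\lambda)\leq\dots$, and set
$e_j(\lambda)=0$ if there are fewer than $j$ of them. Let $e>0$. By the
min-max principle \cite[Theorem XIII.2]{RS}, we have $e_j(\lambda)>e$
if and only if there is a $j$-dimensional subspace $M\subset H^1$ with
\begin{align}
  \label{eq:minmax}
  \|(T+e)^{1/2}\psi\|_{L^2}^2<\lambda\int_{\R^d}V|\psi|^2
  \qquad\text{for all}\ \psi\in M\setminus\{0\}\,.
\end{align}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the proof}

Let $I=\{r>0:T(r)\leq1/2\}$. For $\psi\in H^1$ we write
$\psi_r(\omega)=\widehat\psi(r\omega)$, which belongs to $L^2(S)$ for
almost every $r$, and define the radial average
\begin{align*}
  A\psi=\int_I\psi_r\,r^{d-1}\,\rd r\,.
\end{align*}
On $I$ we have $r^{d-1}=r+O(T(r))$, and
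$\int_I(T(r)+e)^{-1}r\,\rd r=\ln(1+1/(2e))$. Hence
\begin{align}
  \label{eq:m}
  m(e):=\int_I\frac{r^{d-1}\,\rd r}{T(r)+e}=\ln(1/e)+O(1)
  \quad\text{as}\ e\to0\,.
\end{align}
From now on $e>0$ is so small that $m(e)\geq1$. We equip $H^1$ with the
norm
\begin{align*}
  \|\psi\|_e=m(e)^{1/2}\|(T+e)^{1/2}\psi\|_{L^2}\,,
\end{align*}
so that the inequality in \eqref{eq:minmax} reads
$\|\psi\|_e^2<\lambda m(e)\int V|\psi|^2$.

Our key bound is that, for all $\psi\in H^1$,
\begin{align}
  \label{eq:key}
  \left|\int_{\R^d}V|\psi|^2-\langle A\psi,\cv_SA\psi\rangle\right|
  \leq\delta(e)\|\psi\|_e^2\,,
\end{align}
where $\delta(e)$ is independent of $\psi$ and tends to zero as
$e\to0$. We first show that $A$ maps the unit ball of $\|\cdot\|_e$
onto the unit ball of $L^2(S)$. Together with \eqref{eq:key}, this
turns \eqref{eq:minmax} into the min-max problem for $\cv_S$ and gives
the theorem. The key bound itself is proved in Subsection \ref{ss:key}.

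\subsection{Bound for $A\psi$}

Plancherel's theorem in polar coordinates gives
\begin{align*}
  \|\psi\|_e^2=m(e)\int_0^\infty(T(r)+e)\|\psi_r\|^2\,r^{d-1}\,\rd r\,.
\end{align*}
Thus, by the Cauchy--Schwarz inequality and the definition of $m(e)$,
\begin{align}
  \label{eq:CS}
  \|A\psi\|\leq\int_I\|\psi_r\|\,r^{d-1}\,\rd r\leq\|\psi\|_e\,.
\end{align}
Equality is attained for every prescribed value $u\in L^2(S)$ of
$A\psi$. Indeed, if $J_eu\in H^1$ is defined by
\begin{align*}
  \widehat{J_eu}(r\omega)=\frac{\one_I(r)\,u(\omega)}{m(e)\,(T(r)+e)}\,,
\end{align*}
then the definition of $m(e)$ shows that
\begin{align}
  \label{eq:lift}
  AJ_eu=u\qquad\text{and}\qquad\|J_eu\|_e=\|u\|\,.
\end{align}

\subsection{Bounds for $e_j(\lambda)$}

We now deduce the theorem from \eqref{eq:key}. Let $u_1,u_2,\dots$ be
orthonormal eigenfunctions of $\cv_S$ for the eigenvalues
$a_S^1,a_S^2,\dots$.

By \eqref{eq:lift}, the span of $J_eu_1,\dots,J_eu_j$ has dimension
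$j$. By \eqref{eq:key} and \eqref{eq:lift}, its elements satisfy
$\int V|\psi|^2\geq(a_S^j-\delta(e))\|\psi\|_e^2$. Taking it as $M$ in
\eqref{eq:minmax}, we find
\begin{align}
  \label{eq:lower}
  \lambda m(e)\,(a_S^j-\delta(e))>1
  \quad\Longrightarrow\quad e_j(\lambda)>e\,.
\end{align}
On the other hand, every $j$-dimensional subspace of $H^1$ contains a
$\psi\neq0$ such that $A\psi$ is orthogonal to all $u_k$ with $k<j$.
Then $\langle A\psi,\cv_SA\psi\rangle\leq a_S^j\|A\psi\|^2$, and so
$\int V|\psi|^2\leq(a_S^j+\delta(e))\|\psi\|_e^2$ by \eqref{eq:key} and
\eqref{eq:CS}. Thus \eqref{eq:minmax} also gives
\begin{align}
  \label{eq:upper}
  \lambda m(e)\,(a_S^j+\delta(e))\leq1
  \quad\Longrightarrow\quad e_j(\lambda)\leq e\,.
\end{align}

For any fixed $\lambda>0$, the hypothesis of \eqref{eq:lower} holds for
small $e$, since $a_S^j>0$ and $m(e)\to\infty$. Hence $H_\lambda$ has at
least $j$ negative eigenvalues. Next, fix $c>0$ and take
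$e=\exp(-c/\lambda)$. As $\lambda\to0$, we have $\delta(e)\to0$ and, by
\eqref{eq:m}, $\lambda m(e)\to c$. So for small $\lambda$ we get
$e_j(\lambda)>\exp(-c/\lambda)$ if $ca_S^j>1$, and
$e_j(\lambda)\leq\exp(-c/\lambda)$ if $ca_S^j<1$. This is
\eqref{eq:limit}.

\subsection{Proof of the key bound \eqref{eq:key}}
\label{ss:key}

By \eqref{eq:VS} we have to compare $\psi$ with $\F_S^*A\psi$. The
following lemma does so in the two norms that appear in
\eqref{eq:potential}. It does not involve the potential.

\begin{lemma}
  \label{lem:kinetic}
  For all $\psi\in H^1$ and $R>0$,
  \begin{align}
    \label{eq:global}
    \|\psi\|_X+\|\F_S^*A\psi\|_X&\lesssim\|\psi\|_e\,,\\
    \label{eq:local}
    \|\psi-\F_S^*A\psi\|_{L^2(B_R)}&\lesssim_R\|T^{1/2}\psi\|_{L^2}\,.
  \end{align}
\end{lemma}

\begin{proof}
  Write $\psi=\psi^\low+\psi^\high$, where
  \begin{align}
    \label{eq:low}
    \psi^\low(x)
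    =(2\pi)^{-d/2}\int_{|\xi|\in I}\me{\I x\cdot\xi}\widehat\psi(\xi)\,\rd\xi
    =\int_I(\F_S^*\psi_r)(rx)\,r^{d-1}\,\rd r\,.
  \end{align}
  Since $1+r^2\leq5T(r)$ for $r\notin I$, we have
  \begin{align}
    \label{eq:high}
    \|\psi^\high\|_{H^1}\lesssim\|T^{1/2}\psi\|_{L^2}\leq\|\psi\|_e\,.
  \end{align}
  Dilations by $r\in I$ are uniformly bounded on $W^{1,p}$. Hence
  Minkowski's inequality, \eqref{eq:TS}, and \eqref{eq:CS} give
  \begin{align*}
    \|\psi^\low\|_{W^{1,p}}+\|\F_S^*A\psi\|_{W^{1,p}}
    \lesssim\int_I\|\psi_r\|\,r^{d-1}\,\rd r\leq\|\psi\|_e\,.
  \end{align*}
  By \eqref{eq:embed}, these two estimates imply \eqref{eq:global}.

  The function $\F_S^*A\psi$ is given by the middle expression in
  \eqref{eq:low} with the phase $x\cdot\xi$ replaced by
  $x\cdot\xi/|\xi|$. The two phases differ by at most
  $|x|\,\big||\xi|-1\big|\leq|x|\,T(|\xi|)$. Therefore, by the
  Cauchy--Schwarz inequality,
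  \begin{align}
    \label{eq:phase}
    |\psi^\low(x)-(\F_S^*A\psi)(x)|
    \leq|x|\int_{|\xi|\in I}T(|\xi|)\,|\widehat\psi(\xi)|\,\rd\xi
    \lesssim|x|\,\|T^{1/2}\psi\|_{L^2}\,.
  \end{align}
  Together with \eqref{eq:high}, this gives \eqref{eq:local}.
\end{proof}

Now let $\|\psi\|_e=1$, so that $\|T^{1/2}\psi\|_{L^2}^2\leq1/m(e)$.
Given $\epsilon>0$, choose $R$ as in Lemma \ref{lem:potential}.
Inserting \eqref{eq:global} and \eqref{eq:local} into
\eqref{eq:potential}, we obtain
\begin{align*}
  \int_{\R^d}|V|\,|\psi-\F_S^*A\psi|^2\leq C\epsilon+\frac{C_R}{m(e)}\,,
\end{align*}
where $C$ depends only on $d$, and $C_R$ only on $d$ and $R$. Letting
first $e\to0$ and then $\epsilon\to0$ shows that
\begin{align}
  \label{eq:close}
  \lim_{e\to0}\ \sup_{\|\psi\|_e=1}
  \big\||V|^{1/2}(\psi-\F_S^*A\psi)\big\|_{L^2}=0\,.
\end{align}
By \eqref{eq:VS}, the left side of \eqref{eq:key} is at most
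\begin{align*}
  \big\||V|^{1/2}(\psi-\F_S^*A\psi)\big\|_{L^2}\,
  \big\||V|^{1/2}(\psi+\F_S^*A\psi)\big\|_{L^2}\,.
\end{align*}
The second factor is bounded uniformly in $\psi$ and $e$ by
\eqref{eq:holder} and \eqref{eq:global}. This proves \eqref{eq:key},
and with it Theorem \ref{thm:main}.\qed

\section{Further results}

We record three by-products of the proof. The complex-valued potentials
and the second order asymptotics of \cite[Section 4]{CM} lie outside
Theorem \ref{thm:main} and are not treated here.

\subsection{Convergence of eigenfunctions}

Convergence of eigenfunctions was proved in \cite{HS} for integrable
potentials, and noted in \cite{CM} for the present class.

\begin{proposition}
  In the setting of Theorem \ref{thm:main}, let $\psi^\lambda$ be an
  eigenfunction of $H_\lambda$ for $-e_j(\lambda)$, normalized by
  $\|\psi^\lambda\|_{e_j(\lambda)}=1$. Then there are unit vectors
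  $u^\lambda\in\ker(\cv_S-a_S^j)$ such that
  $|V|^{1/2}(\psi^\lambda-\F_S^*u^\lambda)\to0$ in $L^2(\R^d)$ as
  $\lambda\to0$.
\end{proposition}

\begin{proof}
  Put $\psi=\psi^\lambda$, $e=e_j(\lambda)$, and
  $\mu=1/(\lambda m(e))$. Then $e\to0$ and $\mu\to a_S^j$ by
  \eqref{eq:limit} and \eqref{eq:m}. In terms of the inner product of
  $\|\cdot\|_e$, the eigenvalue equation says that
  $\int V\overline\phi\psi=\mu\langle\phi,\psi\rangle_e$ for all
  $\phi\in H^1$. Polarizing \eqref{eq:key}, we get
  \begin{align*}
    |\mu\langle\phi,\psi\rangle_e-\langle A\phi,\cv_SA\psi\rangle|
    \leq\delta(e)\|\phi\|_e\,.
  \end{align*}
  Since $\langle J_ev,\psi\rangle_e=\langle v,A\psi\rangle$ for all
  $v\in L^2(S)$, the choice $\phi=J_ev$ gives
  $\|(\cv_S-\mu)A\psi\|\leq\delta(e)$. The choice $\phi=\psi$ then
  gives $0\leq\mu(1-\|A\psi\|^2)\leq2\delta(e)$. As $a_S^j$ is isolated
  in the spectrum of $\cv_S$, there are unit vectors
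  $u^\lambda\in\ker(\cv_S-a_S^j)$ with $\|A\psi-u^\lambda\|\to0$. The
  claim follows from \eqref{eq:close} and the boundedness of
  $|V|^{1/2}\F_S^*$.
\end{proof}

\subsection{The remaining eigenvalues}

If $\cv_S$ has fewer than $j$ positive eigenvalues, the proof of
\eqref{eq:upper} applies with $a_S^j$ replaced by $0$. Hence, for every
$c>0$, we have $e_j(\lambda)\leq\exp(-c/\lambda)$ for small $\lambda$.
We do not recover the sharper bound $\exp(-c/\lambda^2)$, which is
proved in \cite{HS} for integrable potentials and mentioned in
\cite{CM}.

\subsection{Two dimensions}

The assumption $d\geq3$ was used only for the Sobolev embedding in
\eqref{eq:holder}. For $d=2$ one has $H^1(Q_s)\subset L^q(Q_s)$ for all
$q<\infty$, so \eqref{eq:holder} holds with $L^{\frac d2}$ replaced by
$L^{1+\epsilon}$ for any $\epsilon>0$. The same proof therefore gives
Theorem \ref{thm:main} for $d=2$ and
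$V\in\ell^{\frac32}L^{1+\epsilon}$, as in \cite{CM}.

\end{document}
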